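\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\def\epsilon{\varepsilon}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\O{\mathcal{O}}
\def\G{\mathcal{G}}
\def\S{\mathcal{S}}
\def\ini{\mathrm{in}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\mo}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[The LLG equation in a polycrystal]{Homogenization of the Landau-Lifshitz-Gilbert equation in a polycrystal with critical anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The easy axes of a polycrystalline ferromagnet are random and average out, so the homogenized Landau-Lifshitz-Gilbert equation does not see them. We determine how strong the anisotropy can be before this description fails, and what replaces it. In three dimensions, with grains of size $\epsilon$, deterministic homogenization holds for anisotropy $o(\epsilon^{-3/2})$. At strength $\epsilon^{-3/2}$, the scaling of Herzer's law, the solutions converge uniformly, up to an explosion time, to a universal random flow driven by spatial white noise. The limit equation is singular, but no counterterm is needed. The result covers the full model with stray field and natural boundary condition, on Lipschitz domains, with measurable exchange coefficients and unprepared H\"older data. The proof uses an exact nonlinear corrector, built scale by scale, which conjugates the equation to a classical parabolic system.
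\end{abstract}
\maketitle

\section{Introduction}

The magnetization of a ferromagnet occupying a bounded Lipschitz domain $\Omega\subset\R^3$ is a map $m:\Omega\to S^2$. Its energy is
\[
\int_\Omega\Big(\frac12a\nabla m\cdot\nabla m+W(x,m)-\frac12m\cdot\mathcal Km-h\cdot m\Big)dx .
\]
Here $a$ is the exchange tensor, $W(x,p)$ is the crystalline anisotropy, and $h$ is the applied field multiplied by the saturation magnetization $M_s$. The stray field term $\mathcal Km=-\mu_0M_s\nabla\Delta^{-1}\mathrm{div}(M_sm1_\Omega)$ is bounded on $L^2(\Omega)$. With $F(t,m)=\mathcal Km+h(t)$ and damping $\alpha>0$, the Landau-Lifshitz-Gilbert (LLG) equation is
\begin{equation}\label{LLG}
\left\{\begin{aligned}
&\partial_tm-\alpha m\times\partial_tm=-m\times\big(\mathrm{div}(a\nabla m)-\nabla_pW(x,m)+F(t,m)\big),\\
&\nu\cdot a\nabla m=0\ \text{ on }\partial\Omega,\qquad m(0)=m_\ini .
\end{aligned}\right.
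\end{equation}

In a composite the coefficients vary on a small scale $\epsilon$. The limit energy was found by Alouges and Di Fratta \cite{AD}. Subsequential convergence of weak solutions in random media is due to Alouges, de Bouard, Merlet and Nicolas \cite{ABMN}. Leitenmaier and Runborg \cite{LR} obtained rates for periodic exchange, assuming a gradient bound. Chen, Liu and Sun \cite{CLS}, whose paper is our starting point, obtained rates on a short time interval for the full model with smooth periodic coefficients and prepared data. In these works the anisotropy is absent or bounded as $\epsilon\to0$, and only its mean survives.

This misses the main effect of anisotropy in a polycrystal. The standard model \cite{HPZ} is
\begin{equation}\label{poly}
W^\epsilon(x,p)=K_\epsilon\Big(\frac13|p|^2-(p\cdot e_z)^2\Big),\qquad x\in\epsilon(z+[0,1)^3),\quad z\in\mathbb Z^3,
\end{equation}
with independent axes $e_z$, uniform on $S^2$. The mean is zero. The heuristic of \cite{IM,ABC,Her} is that the average of $W^\epsilon$ over a cube of side $\ell$ has size $K_\epsilon(\epsilon/\ell)^{3/2}$ and competes with the exchange energy $\ell^{-2}$. The critical regime is thus $K_\epsilon\sim\epsilon^{-3/2}$. For exchange constant $A$, anisotropy $K$ and grain size $D$, it corresponds to lengths $A^2/(K^2D^3)$ and energy densities $K^4D^6/A^3$, which is Herzer's law. See \cite{GC} for scaling arguments on the dynamics.

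We prove that in this regime the solutions of \eqref{LLG} converge to a random limit, and that below it they converge to the usual homogenized solution. Formally the critical limit solves \eqref{LLG} with the homogenized tensor and with $W$ a white noise in $x$. The noise has regularity just below $-3/2$, so one expects $m$ to have regularity just below $1/2$. Neither $\nabla_pW(x,m)$ nor $m\times\nabla m$ then has a classical meaning.

For linear equations with a large random potential, such a transition was studied by Bal \cite{Bal}. Nonlinear equations of this roughness are usually treated by regularity structures \cite{Hai,BCCH}, and \cite{BGHZ} shows how symmetry of the target restricts the counterterms. Periodic homogenization of singular equations is developed in \cite{CFX,HS}. A Neumann condition can require its own renormalization, even for a linear equation with constant coefficients \cite{GH}. We know of no earlier result that covers \eqref{LLG}, which is quasilinear and nonlocal, with a measurable tensor on a Lipschitz domain. Our proof does not use these theories.

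Instead we construct a corrector $U(x,\cdot):S^2\to S^2$ such that the substitution $m=U(x,n)$ turns the singular energy exactly into a regular energy for $n$. It is a composition of maps, each of which removes one band of scales. Three points make the iteration work.
\begin{enumerate}
\item Each step leaves a rough divergence-free spin current. Modulo a null Lagrangian, this current is a small bounded term quadratic in $\nabla n$.
\item The other errors are functions and one-forms on $S^2$. Rotation-invariant functions are constant and invariant one-forms vanish, so these errors are centered at every point $x$. This holds for every $a$ and up to the boundary, and it is why no counterterm appears.
\item Each step has finite range, so centered errors average out at the next scale.
\end{enumerate}
Removing a singular term by a change of unknown goes back to Zvonkin \cite{Zv}; see \cite{HL} for the parabolic Anderson model. Iteration over scales for singular equations is due to Kupiainen \cite{Kup}, and shrinking complex neighborhoods are borrowed from KAM theory. We use the finite range calculus of \cite{Bau} and de Rham's smoothing with an inward shift, as in \cite{EG}. The division into consistency and stability follows \cite{CLS}.

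Section \ref{s:main} states the main theorem and deduces it from a consistency theorem and a stability theorem. Section \ref{s:corr} constructs one step of the corrector. Consistency is proved in Section \ref{s:cons} and stability in Section \ref{s:stab}. Section \ref{s:reg} contains the linear estimates, and uses nothing from the earlier sections except notation.

\section{Main result}\label{s:main}

Let $\mathcal P$ be a finite-dimensional rotation-invariant space of real harmonic polynomials on $\R^3$ that vanish at $0$. Uniaxial and cubic anisotropies have this form on $S^2$, up to constants. A random field is \emph{isotropic} if its law is invariant under each rotation of the spin variable $p$, with $x$ fixed. It has \emph{dependence range} $r$ if its restrictions to sets at distance greater than $r$ are independent. We write $\Omega_r(x)=\Omega\cap B_r(x)$ and $W(f)=\int_\Omega W(x,\cdot)f(x)\,dx\in\mathcal P$. The parameter $\epsilon$ runs through a sequence tending to $0$.

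\begin{assumption}\label{ass}
Fix $\Lambda\ge1$.

\noindent 1. \textbf{Exchange.} The $a^\epsilon$ are deterministic, measurable and symmetric, $\Lambda^{-1}\le a^\epsilon\le\Lambda$, and $a^\epsilon$ $H$-converges to $a^0$.

\noindent 2. \textbf{Stray and applied fields.} $F^\epsilon(t,m)=\mathcal K^\epsilon m+h^\epsilon(t)$ is deterministic, with $\|\mathcal K^\epsilon\|_{L^2\to L^2}\le\Lambda$ and $\|h^\epsilon\|_{W^{1,\infty}(0,\infty;L^2)}\le\Lambda$. For all $v\in L^2$ and $t\ge0$, $\mathcal K^\epsilon v\rightharpoonup\mathcal K^0v$ and $h^\epsilon(t)\rightharpoonup h^0(t)$ in $L^2$.

\noindent 3. \textbf{Anisotropy.} $W^\epsilon$ is an isotropic $\mathcal P$-valued random field with dependence range $2\epsilon$, and $\mathbb E\|W^\epsilon\|^q_{L^\infty(\Omega_\epsilon(x))}\le C_q\epsilon^{-3q/2}$ for all $x$ and all $q<\infty$.

\noindent 4. \textbf{Noise.} $W^\epsilon(f)\to\xi(f)$ in probability for each $f\in L^2(\Omega)$. Here $\xi$ is a $\mathcal P$-valued white noise: it is centered Gaussian with $\mathrm{Cov}(\xi(f),\xi(g))=\Sigma\int fg$, where $\Sigma\ge0$ is rotation invariant.
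\end{assumption}

Item 1 means that solutions of Dirichlet problems converge weakly together with their fluxes. It holds for periodic media and for almost every realization of a stationary ergodic medium \cite{JKO}. Item 2 holds for periodic $M_s$ \cite{AD,CLS}, and a bounded periodic uniaxial anisotropy can be included in $\mathcal K^\epsilon$. The model \eqref{poly} satisfies item 3 if $K_\epsilon\epsilon^{3/2}\to\kappa<\infty$. By the central limit theorem and Skorokhod's theorem it can be realized so that item 4 holds, with $\Sigma=0$ exactly when $\kappa=0$.

A \emph{solution} of \eqref{LLG} on $[0,T]$ is a map $m\in C([0,T]\times\bar\Omega;S^2)$ with $m(0)=m_\ini$, lying in $H^1((s,T)\times\Omega)$ for each $s>0$, such that for a.e.\ $t$
\begin{equation}\label{weak}
\int_\Omega\big(\alpha\partial_tm+m\times\partial_tm+\nabla_pW(x,m)-F(t,m)\big)\cdot\varphi+a\nabla m\cdot\nabla\varphi=0
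\end{equation}
for all $\varphi\in H^1\cap L^\infty$ with $\varphi\cdot m(t)=0$.

\begin{theorem}\label{main}
There is $\beta_0=\beta_0(\Omega,\Lambda)>0$ with the following property. Let $0<\beta\le\beta_0$, let $m_\ini\in C^\beta(\bar\Omega;S^2)$, and let Assumption \ref{ass} hold. There are a random time $T_*\in(0,\infty]$ and a random map $m\in C([0,T_*)\times\bar\Omega;S^2)$, which depend on the medium only through $(a^0,F^0,\xi)$, such that:
\begin{enumerate}
\item[(i)] Almost surely $\|m(t)\|_{C^\beta}$ is locally bounded on $[0,T_*)$, and it is unbounded if $T_*<\infty$.
\item[(ii)] Let $T,\rho>0$. Outside an event whose probability tends to $0$ with $\epsilon$, if $T<T_*$ then \eqref{LLG} with coefficients $(a^\epsilon,F^\epsilon,W^\epsilon)$ has a unique solution $m^\epsilon$ on $[0,T]$, and
\[
\sup_{[0,T]\times\bar\Omega}|m^\epsilon-m|\le\rho .
\]
\item[(iii)] If $\Sigma=0$, then $m$ solves \eqref{LLG} with coefficients $(a^0,F^0,0)$. If $\Sigma\ne0$, then for each deterministic continuous $m'$, the probability that $m=m'$ on some interval $[0,t]$, $t>0$, is zero.
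\end{enumerate}
\end{theorem}

\begin{remark}
For \eqref{poly}, deterministic homogenization therefore holds when $K_\epsilon=o(\epsilon^{-3/2})$ and fails when $K_\epsilon=\kappa\epsilon^{-3/2}$, however small $\kappa>0$ is. The law of the limit depends on the statistics of the anisotropy only through $\Sigma$. The proof also describes the limit: $m=U(x,n)$, where $U$ is independent of time and $n$ solves the classical weak equation \eqref{transf} below.
\end{remark}

\begin{remark}
The theorem gives no rate, and says nothing after $T_*$ or for $K_\epsilon\gg\epsilon^{-3/2}$. Uniqueness is meant among continuous solutions.
\end{remark}

\subsection{Notation, consistency and stability}
Put $\gamma=2\beta$. We choose $\beta_0$ so that $\gamma\le1/10$ and $\gamma<\gamma_0$, where $\gamma_0$ is the De Giorgi exponent in Lemma \ref{resolvent}. For $\ell\le1$ define Morrey norms, with suprema over $x\in\bar\Omega$ and $r\le\ell$:
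\[
[\theta]_\ell=\sup\Big(\frac\ell r\Big)^{\gamma}\Big(\frac1r\int_{\Omega_r(x)}|\theta|^2\Big)^{1/2},\qquad
\mo V_\ell=\sup\Big(\frac\ell r\Big)^{2\gamma}\frac1r\int_{\Omega_r(x)}|V| .
\]
Set $|f|_\ell=\|f\|_\infty+[\nabla f]_\ell$. This is a Banach algebra norm, and $[f]_{C^\gamma}\le C\ell^{-\gamma}|f|_\ell$ by Morrey's lemma. For $r\le\ell$,
\begin{equation}\label{morrey}
\begin{gathered}
\mo{\theta\theta'}_\ell\le[\theta]_\ell[\theta']_\ell,\qquad[\theta]_r\le(r/\ell)^\gamma[\theta]_\ell,\qquad\mo V_r\le(r/\ell)^{2\gamma}\mo V_\ell,\\
[\theta]_\ell\le C\ell^{1-3/q}\|\theta\|_{L^q}\quad(q\ge4),\qquad\mo V_\ell\le C\ell^{2-3/q}\|V\|_{L^q}\quad(q\ge2).
\end{gathered}
\end{equation}
By covering, each norm at scale $\ell$ is at most $C(\ell/r)^2$ times the same norm at scale $r$.

For an absolute constant $\delta\le10^{-3}$, fixed in Lemma \ref{step}, let
\[
\ell_k=2^{-(1+\delta)^k},\quad M_k=\frac{\ell_k}{\ell_{k+1}}=\ell_k^{-\delta},\quad
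\O_k=\Big\{p\in\C^3:\mathrm{dist}(p,S^2)<\frac{2-2^{-k}}{20}\Big\}.
\]
The iteration uses only levels $k\ge k_0$, where $k_0$ is large in terms of $\Omega,\Lambda,\alpha,\beta,\mathcal P$ and the $C_q$. Thus constants and powers of $2^k$ are dominated by any fixed positive power of $M_k$.

A \emph{state} is a triple $Z=(b,\theta,V)$ of functions of $(x,p)$, holomorphic in $p$ and real for real $p$. It defines a Lagrangian for $z\in\R^{3\times3}$ and an energy on $H^1(\Omega;S^2)$:
\[
L_Z(x,p,z)=\tfrac12az\cdot z+b[z,z]+\theta\cdot z+V,\qquad E_Z(n)=\int_\Omega L_Z(x,n,\nabla n).
\]
Its norm at level $k$ is $\|Z\|_k=\sup_{\O_k}\|b\|_\infty+\sup_{\O_k}[\theta]_{\ell_k}+\sup_{\O_k}\mo V_{\ell_k}$. By the mean value inequality, on a smaller neighborhood of $S^2$ the supremum in $p$ can be taken inside the spatial norms. In particular $E_Z$ is well defined.

Rotations act on states by rotating $p$ and the spin index of $z$. Let $\mathcal E$ be the average over $SO(3)$, and write $\sigma=(\theta,V)$. On $S^2$, $\mathcal EV$ does not depend on $p$, and $\mathcal E\theta$ annihilates tangent $z$. Hence $\mathcal E\sigma$ adds only a constant to $E_Z$. We always normalize $\mathcal E\sigma=0$.

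A \emph{pair} $X=(Z,u)$ consists of a state and a holomorphic map $u:\O_0\to C^\gamma(\bar\Omega;\C^3)$ such that $U(x,p)=p+u(x,p)$ maps $S^2$ to $S^2$ for each $x$. Put $\|X\|_*=\|Z\|_0+\sup_{\O_0}\|u\|_{C^\gamma}$. The pair is \emph{$R$-bounded} if $\|X\|_*\le R$ and $|b|,|u|\le\eta_0$ on $\Omega\times\O_0$, with $\eta_0$ from Theorem \ref{stab}. It \emph{represents} $W$ if $\sup_{\O_0}|u|_1<\infty$ and
\[
E_{(0,0,W)}\big(U(\cdot,n)\big)-E_Z(n)\quad\text{does not depend on }n\in H^1(\Omega;S^2).
\]
The transformed equation for $n$, with $m=U(x,n)$, is
\begin{equation}\label{transf}
\int_\Omega\big(\alpha\partial_tm+m\times\partial_tm-F(t,m)\big)\cdot\partial_pU\varphi+\partial_pL_Z\cdot\varphi+\partial_zL_Z\cdot\nabla\varphi=0
\end{equation}
for all $\varphi\in H^1\cap L^\infty$ with $\varphi\cdot n(t)=0$. The coefficients are evaluated at $(x,n,\nabla n)$.

Let $\nabla^*\theta$ be the functional $\varphi\mapsto\int\theta\cdot\nabla\varphi$ on $H^1(\Omega)$, so that $A=\nabla^*a\nabla$ is the Neumann operator. Fix an even Schwartz function $0\le\vartheta\le1$ with $\vartheta(0)=1$ and Fourier transform supported in $(-\Lambda^{-1/2},\Lambda^{-1/2})$. Set $P_k=\vartheta(\ell_k\sqrt A)$. Since $\cos(t\sqrt A)$ propagates at speed at most $\sqrt\Lambda$, the operator $P_k$ has \emph{range} $\ell_k$: it enlarges supports by at most $\ell_k$.

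We use two kinds of \emph{chains} $(W_j)_{j\le N}$, both satisfying $W_j=P_jW_{j+1}$.
\begin{itemize}
\item For $a=a^\epsilon$, choose $N$ with $\ell_{N+1}<\epsilon\le\ell_N$ and set $W^\epsilon_N=W^\epsilon$.
\item For $a=a^0$, take $N=\infty$ and $W_j=\xi_j$, where $\xi_j(f)=\xi(\prod_{i\ge j}P_if)$ for finite $j$.
\end{itemize}

\begin{theorem}[Consistency]\label{cons}
There are constants $R_k$, $C_j$, independent of $\epsilon$, with the following property. For each chain and $k_0\le k<N$ there are events $\G_k$, increasing in $k$, with $\mathbb P(\G_k^c)\le\ell_k^{0.01}$, and pairs $X_k^j=(Z_k^j,u_k^j)$, $k\le j\le N$, determined by $a$ and $W_j$. On $\G_k$, the pair $X_k^j$ is $R_k$-bounded and represents $W_j$, and
\[
\|X_k^{j'}-X_k^j\|_*\le R_k\ell_j^{0.005}\quad(j\le j'),\qquad
\|W_j\|_\infty+\sup_{\O_0}|u_k^j|_1\le C_j\quad(j<N).
\]
Moreover $W_j^\epsilon(f)\to\xi_j(f)$ in probability for each $j$ and each $f\in L^2$.
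\end{theorem}

\begin{theorem}[Stability]\label{stab}
There is $\eta_0=\eta_0(\Omega,\Lambda,\alpha,\beta)>0$, and for each $R$ there are $T_R\in(0,1]$ and $C_R$, with the following property. Let $a,F$ obey the bounds in Assumption \ref{ass}, let $X$ be $R$-bounded, and let $\|m_\ini\|_{C^\beta}\le R$. Then one can define $m=U(x,n)=\S(a,F,X,m_\ini)$ on $[0,T_R]$ so that $m(0)=m_\ini$, $n$ solves \eqref{transf} for $t>0$, and:
\begin{enumerate}
\item[(a)] $\|m(t)\|_{C^\beta}+t^{\beta/2}\|m(t)\|_{C^\gamma}\le C_R$, $\ \|m(t)-m(s)\|_\infty\le C_R|t-s|^{\beta/2}$, and
\[
[\nabla n(t)]_{\sqrt t}+\sqrt t\,[\partial_tn(t)]_{\sqrt t}\le C_Rt^{\beta/2}.
\]
\item[(b)] $\|\S(a,F,X,m_\ini)-\S(a,F,X',m_\ini)\|_\infty\le C_R\|X-X'\|_*$ for $R$-bounded $X,X'$.
\item[(c)] If $X$ represents $W\in L^\infty(\Omega;\mathcal P)$, then $m$ is the unique solution of \eqref{LLG} on $[0,T]$, for each $T\le T_R$.
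\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
Superscripts $\epsilon$ and $0$ distinguish the two kinds of chains. All objects below come from convergent iterations of explicit formulas, so they are measurable.

\emph{Step 1: the limit.} Fix a realization in $\G_k^0$. By Theorem \ref{cons}, $X^0=\lim_jX_k^{0,j}$ exists and is $R_k$-bounded. Start from $t_0=0$ and $m(0)=m_\ini$. Given $m(t_i)$, let $R(i)$ be the least integer above $R_k+\|m(t_i)\|_{C^\beta}+1$. Set $t_{i+1}=t_i+T_{R(i)}/2$, and continue $m$ to $[t_i,t_{i+1}]$ by $\S(a^0,F^0(t_i+\cdot),X^0,m(t_i))$. Put $T_*=\lim t_i$. If $T_*<\infty$, then $R(i)$ is unbounded. With (a), this gives (i).

\emph{Step 2: convergence for a fixed realization.} Call a sequence of finite chains, indexed by $\epsilon$, \emph{tame} if $N\to\infty$, items 1 and 2 of Assumption \ref{ass} hold, the conclusions that Theorem \ref{cons} asserts on $\G_k$ hold, and $W_j^\epsilon\rightharpoonup\xi_j$ weakly-$*$ for each $j\ge k$.

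Take a tame sequence, $R\ge R_k$, and data $v^\epsilon\to v$ uniformly, with $C^\beta$ norms at most $R$. By (b),
\[
\|\S(a^\epsilon,F^\epsilon,X_k^{\epsilon,N},v^\epsilon)-\S(a^\epsilon,F^\epsilon,X_k^{\epsilon,j},v^\epsilon)\|_\infty\le C_RR_k\ell_j^{0.005}.
\]
For fixed $j$ the second map solves \eqref{LLG} with the bounded anisotropy $W_j^\epsilon$. By (a) and the bound on $|u_k^j|_1$, it is equicontinuous and bounded in each $H^1((s,T_R)\times\Omega)$, uniformly in $\epsilon$. Lemma \ref{classical} and the uniqueness in (c) show that it converges uniformly to $\S(a^0,F^0,X_k^{0,j},v)$. Letting $j\to\infty$ and using (b) again, we get
\[
\S(a^\epsilon,F^\epsilon,X_k^{\epsilon,N},v^\epsilon)\to\S(a^0,F^0,X^0,v)\quad\text{uniformly on }[0,T_R]\times\bar\Omega.
\]
At time $T_R/2$ the convergence holds in $C^\beta$, by the $C^\gamma$ bound in (a).

We can therefore apply this at $t_0,t_1,\dots$ in turn, with $R=R(i)$, for $\epsilon$ small depending on $i$. By (c) the pieces solve \eqref{LLG} and agree where they overlap. So for each $T<T_*$ and all small $\epsilon$, there is a unique solution on $[0,T]$ with anisotropy $W_N^\epsilon$, and it converges uniformly to $m$.

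The truncated chains $(\xi_j)_{j\le N}$, with coefficients $a^0,F^0$, are tame at every level $k'\ge k$. Hence the constructions at levels $k$ and $k'$ agree while both exist, and by (i) they have the same $T_*$. This defines $(T_*,m)$ on $\bigcup_k\G_k^0$, which has probability one.

\emph{Step 3: proof of (ii).} Fix $k$. Let $B_\epsilon\subset\G_k^0\cap\G_k^\epsilon\cap\{T<T_*\}$ be the event that the continuation in Step 2 fails before time $T$, meaning that a norm at some $t_i$ exceeds $R(i)$ or the distance to $m$ exceeds $\rho$. Suppose that $\mathbb P(B_\epsilon)\ge c>0$ along a subsequence. Along a further subsequence, $W_j^\epsilon(f)\to\xi_j(f)$ almost surely for all $j$ and all $f$ in a countable dense set. Since $\mathbb P(\limsup B_\epsilon)\ge c$, some realization with these convergences lies in infinitely many $B_\epsilon$. Those $\epsilon$ give a tame sequence, which contradicts Step 2. So $\mathbb P(B_\epsilon)\to0$, and the exceptional probability in (ii) has upper limit at most $2\ell_k^{0.01}$. Now let $k\to\infty$.

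\emph{Step 4: proof of (iii).} If $\Sigma=0$, all $X_k^{0,j}$ vanish and (c) applies. Let $\Sigma\ne0$. Its range is rotation invariant, so it contains a polynomial $\zeta$ whose tangential gradient is nonzero at $m_\ini(x_0)$, for a chosen $x_0\in\Omega$. Write $\xi=\xi^\perp+g\zeta$, where $g$ is a nondegenerate real Gaussian independent of $\xi^\perp$. By Fubini's theorem it suffices to show that two realizations $\xi$ and $\xi+s\zeta$ in $\G_k^0$, with $s\neq0$, cannot give the same $m$ near $t=0$.

Since $P_i1=1$, the second chain is $\xi_j+s\zeta$. It is represented by the pair obtained from $X_k^{0,j}$ by adding $s(1-\mathcal E)\zeta(U(x,p))$ to $V$. These pairs converge as $j\to\infty$. By (b) and (c), near $t=0$ the second limit solves \eqref{transf} with the same $U$ as the first and with this extra potential. If the limits agree, so do the maps $n$, since $U(x,\cdot)$ is injective. Subtracting the two equations shows that the tangential gradient of $\zeta$ vanishes at $m(t,x)$ for small $t>0$ and all $x$. Letting $t\to0$ gives a contradiction.
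\end{proof}

\section{The Corrector}\label{s:corr}

This section is deterministic. It maps states at level $k+1$ to states at level $k$. Write $\ell=\ell_k$, $M=M_k$ and $P=P_k$.

\subsection{Operators of finite range}
Let $\tilde\vartheta(s)=(1-\vartheta(s))/s^2$ and $G=\ell^2\tilde\vartheta(\ell\sqrt A)$, so that $AG=1-P$. The function $\tilde\vartheta$ is integrable and has the same exponential type as $\vartheta$. Hence $G$ has range $\ell$.

\begin{lemma}\label{PG}
We have $\|\nabla G\nabla^*\|_{L^2\to L^2}\le C$, $\|P\|_{L^1\to L^\infty}\le C\ell^{-3}$, and
\[
\|P\|_{L^2\to L^\infty}+\ell\|P\nabla^*\|_{L^2\to L^\infty}\le C\ell^{-3/2},\qquad
|G(V+\nabla^*\theta)|_\ell\le C(\mo V_\ell+[\theta]_\ell).
\]
\end{lemma}
\begin{proof}
Lemma \ref{resolvent} and \eqref{morrey} give
\begin{equation}\label{DA}
|w|_\ell\le C\ell^{-3/2}\|(1+\ell^2A)w\|_{L^2}.
\end{equation}
With the spectral theorem and duality, this proves all but the last bound. For that one, normalize the right side to $1$. By finite range we may assume that $V$ and $\theta$ are supported in a ball of radius $3\ell$. Then $w=(\ell^{-2}+A)^{-1}(V+\nabla^*\theta)$ satisfies $|w|_\ell\le C$ by Lemma \ref{resolvent}, and $\|w\|_{L^2}\le C\ell^{3/2}$ by the energy estimate. Finally $G(V+\nabla^*\theta)=w+(\tilde\vartheta-\vartheta)(\ell\sqrt A)w$, and \eqref{DA} applies to the second term.
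\end{proof}

\begin{lemma}\label{deRham}
There are integral operators $H_0,H_1,H_2$ on $\Omega$ of range $\ell$ with the following properties. The kernel of $H_0$ is bounded by $C\ell^{-3}$, and those of $H_1,H_2$ by $C|x-y|^{-2}$. If $J\in L^2$ and $\nabla^*J=f\in L^\infty$, then for all $w\in C^\infty(\bar\Omega;\R^3)$,
\[
\int_\Omega J\cdot w=\int_\Omega(H_0J+H_1f)\cdot w+\int_\Omega H_2J\cdot\mathrm{curl}\,w .
\]
Moreover $\|H_1f\|_\infty\le C\ell\|f\|_\infty$ and $\|H_2J\|_\infty\le C[J]_\ell$.
\end{lemma}
\begin{proof}
Since $\Omega$ is Lipschitz, there are a smooth field $v$ with $|v|\le1/2$ and a constant $c\in(0,1/2)$ such that $\phi_{y,s}(x)=x+s\ell(v(x)+y)$ maps $\Omega$ into $\Omega$ for $|y|\le c$, $0\le s\le1$ and small $\ell$. View $w$ as a one-form. Cartan's homotopy formula gives $w=\phi_{y,1}^*w-dI_yw-I_ydw$, where
\[
(I_y\omega)(x)[\,\cdot\,]=\int_0^1\omega(\phi_{y,s}(x))\big[\ell(v(x)+y),D\phi_{y,s}(x)\,\cdot\,\big]\,ds .
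\]
Average over $|y|\le c$, pair with $J$, and take adjoints. The averaged $I_y$ has a kernel bounded by $C\int_0^1\ell(s\ell)^{-3}1_{|x-x'|\le s\ell}\,ds\le C|x-x'|^{-2}$. The bound on $H_2J$ follows by summing $r^{-2}\int_{\Omega_r(x)}|J|\le C(r/\ell)^\gamma[J]_\ell$ over dyadic $r\le\ell$.
\end{proof}

\subsection{The linear corrector}
Let $\theta_i$ be the spatial vector that multiplies $z_i=\nabla n_i$. For $\sigma=(\theta,V)$ define, with all operators acting in $x$,
\begin{gather*}
Y_i^0=-G(\partial_{p_i}V+\nabla^*\theta_i),\qquad Y=Y^0-\frac{p\cdot Y^0}{p\cdot p}\,p,\qquad J_i=\theta_i-a\nabla G\nabla^*\theta_i,\\
\theta_i'=H_0J_i+H_1P\nabla^*\theta_i,\qquad V'=PV,\qquad B[z,z]=\sum_{i,l}\partial_{p_l}H_2J_i\cdot(z_l\times z_i).
\end{gather*}
Dot products in $\C^3$ are bilinear here. Put $T_k\sigma=(\theta',V')$.

\begin{lemma}\label{null}
For $n\in H^1(\Omega;S^2)$, with coefficients evaluated at $(x,n(x))$,
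\[
\int_\Omega V+(\theta+a\nabla_xY)\cdot\nabla n=\int_\Omega V'+\theta'\cdot\nabla n+B[\nabla n,\nabla n].
\]
\end{lemma}
\begin{proof}
Since $n\cdot\nabla n=0$, we may replace $Y$ by $Y^0$. Both sides are then linear in $\sigma$. They are continuous for a $C^r$ norm in $p$ near $S^2$ with values in the Morrey spaces, if $r$ is large. By polynomial approximation it suffices to treat a function of $x$ times a polynomial $\phi(p)$.

For a term $V(x)\phi(p)$, the identity is $AGV=V-PV$ tested with $\phi(n)$. For a term $\theta_i(x)\phi(p)$, note that $\nabla^*J_i=P\nabla^*\theta_i$. The identity is then Lemma \ref{deRham} with $w=\phi(n)\nabla n_i$ and $\mathrm{curl}\,w=\sum_l\partial_l\phi(n)\nabla n_l\times\nabla n_i$. To justify this choice, approximate $n$ in $H^1$ by uniformly bounded smooth $\R^3$-valued maps. Then $w$ converges in $L^2$ and $\mathrm{curl}\,w$ in $L^1$, while $H_2J_i$ is bounded.
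\end{proof}

\subsection{The change of variables}
Set $\Phi=(p+Y)/\sqrt{1+Y\cdot Y}$ and $\Psi_k(Z)=\Phi-p$. Since $p\cdot Y=0$, the map $\Phi(x,\cdot)$ preserves $S^2$. Define $\tilde b,\tilde\theta,\tilde V$ by
\[
L_Z\big(x,\Phi,\nabla_x\Phi+\partial_p\Phi\,z\big)=\tfrac12az\cdot z+\tilde b[z,z]+\tilde\theta\cdot z+\tilde V,
\]
and define the new state
\[
\mathcal R_kZ=\Big(\tilde b+B,\ T_k\sigma+(1-\mathcal E)\big(\tilde\theta-\theta-a\nabla_xY,\ \tilde V-V\big)\Big).
\]

\begin{lemma}\label{step}
The constant $\delta$ can be fixed so that, for $k\ge k_0$, the following holds on the ball $\|Z\|_{k+1}\le100\,\ell_{k+1}^{0.45}$.
\begin{enumerate}
\item[(a)] $E_Z(\Phi(\cdot,n))-E_{\mathcal R_kZ}(n)$ does not depend on $n\in H^1(\Omega;S^2)$.
\item[(b)] $\mathcal R_kZ=(b+S_k\sigma,T_k\sigma)+Q_k(Z)$. As maps from level $k+1$ to level $k$, $S_k$ is linear with norm at most $\ell^{-0.01}$, and $Q_k$ vanishes at $0$ and has Lipschitz constant at most $\ell^{0.445}$.
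\item[(c)] $\Psi_k$ vanishes at $0$ and has Lipschitz constant at most $\ell^{-0.01}$ into the norm $\sup_{\O_k}|\cdot|_\ell$.
\item[(d)] $S_k,T_k,Q_k$ commute with rotations, and their values at $x$ depend only on $Z$ in $\Omega_{2\ell}(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In this proof $c$ denotes absolute exponents, and states may be complex. Passing from scale $\ell_{k+1}$ to scale $\ell$ costs a factor $CM^2$. A derivative in $p$ costs $C2^k\le M$ on neighborhoods between $\O_k$ and $\O_{k+1}$. So Lemmas \ref{PG} and \ref{deRham}, with finite range, bound $|Y|_\ell$, $|\partial_pY|_\ell$, $\|B\|_\infty$ and $\|T_k\sigma\|_k$ by $M^c\|\sigma\|_{k+1}$.

For $\|Z\|_{k+1}\le M^{-c}$, the function $\Psi_k=Y+O(Y^2)$ is a convergent power series in the algebra $|\cdot|_\ell$. For $f\in\{b,\theta,V\}$ we have $f(x,\Phi)=\sum_\mu\partial_p^\mu f(x,p)\Psi_k^\mu/\mu!$, where $\partial_p^\mu f/\mu!$ has norm at most $(C2^k)^{|\mu|}$ times that of $f$. Using also the product rule in \eqref{morrey}, we see that $Z\mapsto(\mathcal R_kZ,\Psi_k)$ is holomorphic on a ball of radius $M^{-c}$, is bounded there by $M^c$, and vanishes at $0$.

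To first order in $Z$,
\[
\tilde V=V,\qquad\tilde\theta=\theta+a\nabla_xY,\qquad\tilde b[z,z]=b[z,z]+az\cdot\partial_pYz .
\]
Thus the derivative of $\mathcal R_k$ at $0$ is the linear part in (b), with $S_k\sigma[z,z]=az\cdot\partial_pYz+B[z,z]$. By Cauchy's estimates there is an absolute $c_0\ge5$ such that the first and second derivatives are at most $M^{c_0}/100$ on the ball of radius $M^{-c_0}$. Taking $\delta=0.005/c_0$ gives (b) and (c).

The chain rule for $\Phi(x,n)$ follows by polynomial approximation in $p$. It gives (a) when combined with Lemma \ref{null}. Part (d) is read off from the formulas.
\end{proof}

\section{Consistency Estimate}\label{s:cons}

Fix $q=100/\delta$, and write $\tn Z_k=(\mathbb E\|Z\|_k^q)^{1/q}$. We use the Marcinkiewicz-Zygmund inequality in the form
\begin{equation}\label{MZ}
\Big\|\sum_Q X_Q\Big\|_{L^q(\mathbb P)}\le C\Big(\sum_Q\|X_Q\|^2_{L^q(\mathbb P)}\Big)^{1/2}.
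\end{equation}
Here $X_Q$ is a centered function of a field in the grid cube $Q$, and the dependence range of the field is at most $12$ times the mesh. The inequality follows from the independent case by splitting the grid into boundedly many sparse families.

\subsection{Averaging}
\begin{lemma}\label{chain}
In each chain, $W_j$ is isotropic, has dependence range $4\ell_j$, and satisfies $\tn{(0,0,W_j)}_j\le\ell_j^{0.49}$ for $k_0\le j\le N$. Moreover $W^\epsilon_j(f)\to\xi_j(f)$ in probability for each $f\in L^2$.
\end{lemma}
\begin{proof}
Isotropy is inherited, and the dependence range is at most $2\sum_{i\ge j}\ell_i\le4\ell_j$. An isotropic $\mathcal P$-valued field is centered. So \eqref{MZ} on the grid of mesh $\epsilon$ gives
\begin{equation}\label{Wf}
\|W^\epsilon(f)\|_{L^q(\mathbb P)}\le C\|f\|_{L^2},
\end{equation}
and the same holds for $\xi$. The $P_i$ are contractions on $L^2$. By Lemma \ref{PG}, for $j<N$ the value $W_j(x)$ is therefore the noise tested against a function of $L^2$ norm at most $C\ell_j^{-3/2}$. For $j=N$ we have $\epsilon^{-3/2}\le\ell_N^{-3(1+\delta)/2}$. In both cases \eqref{morrey} gives the bound $C\ell_j^{1/2-3/q-3\delta/2}\le\ell_j^{0.49}$.

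$H$-convergence implies strong resolvent convergence of the Neumann operators \cite{JKO}. The functions $\prod_{j\le i<N}\vartheta(\ell_i\,\cdot)$ converge uniformly as $N\to\infty$. Hence $\prod_{j\le i<N}P_i^\epsilon f\to\prod_{i\ge j}P_i^0f$ in $L^2$. The last claim follows from \eqref{Wf} and item 4 of Assumption \ref{ass}.
\end{proof}

\begin{lemma}\label{average}
If $\sigma$ is isotropic, has dependence range $12\ell_{k+1}$ and satisfies $\mathcal E\sigma=0$, then $\tn{T_k\sigma}_k\le M_k^{0.6}\tn\sigma_{k+1}$.
\end{lemma}
\begin{proof}
Normalize $\tn\sigma_{k+1}=1$. By isotropy $\mathbb E\sigma=\mathbb E\mathcal E\sigma=0$. Fix $p\in\O_{k+1}$ and use the grid of mesh $\ell_{k+1}$. In $L^q(\mathbb P)$, the norms $\|\theta\|_{L^2(Q)}$ and $\|V\|_{L^1(Q)}$ are at most $C\ell_{k+1}^{1/2}$ and $C\ell_{k+1}$.

By Lemmas \ref{PG} and \ref{deRham}, $\theta\mapsto\theta'$ maps $L^2$ to $L^\infty$ with norm at most $C\ell_k^{-3/2}$. So $\theta'(x)$ is $\theta$ tested against a deterministic function with that $L^2$ bound. The kernel of $P_k$ at $x$ is bounded by $C\ell_k^{-3}$ and meets at most $CM_k^3$ cubes. Thus \eqref{MZ} gives, for a.e.\ $x$,
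\[
\ell_k\|\theta'(x,p)\|_{L^q(\mathbb P)}\le CM_k^{-1/2},\qquad\ell_k^2\|V'(x,p)\|_{L^q(\mathbb P)}\le CM_k^{1/2}.
\]
Integrate the $q$-th powers over $\Omega\times\O_{k+1}$. The mean value inequality in $p$ and \eqref{morrey} yield $\tn{T_k\sigma}_k\le CM_k^{1/2}(2^{6k}\ell_k^{-3})^{1/q}\le M_k^{0.6}$.
\end{proof}

\subsection{Proof of Theorem \ref{cons}}
\begin{proof}
\emph{Truncation.} For a state at level $i+1$ let
\[
Z^\flat=\sum_Q\min\big(1,\ell_{i+1}^{0.45}/\|1_QZ\|_{i+1}\big)\,1_QZ,
\]
where $Q$ runs over the grid of mesh $\ell_{i+1}$. Radial retractions are $2$-Lipschitz, and a ball of radius at most $\ell_{i+1}$ meets at most $27$ cubes. Hence $Z\mapsto Z^\flat$ is Lipschitz with an absolute constant and takes values in the ball of Lemma \ref{step}. The map
\[
\mathcal R_i^\flat Z=(b+S_i\sigma,T_i\sigma)+Q_i(Z^\flat)
\]
is defined for all $Z$, commutes with rotations and has range $3\ell_i$. Its last term has Lipschitz constant at most $\ell_i^{0.44}$. It equals $\mathcal R_iZ$ when $\|Z\|_{i+1}\le\ell_{i+1}^{0.45}$. Define
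\[
Z_j^j=(0,0,W_j),\qquad Z_i^j=\mathcal R_i^\flat Z_{i+1}^j\quad(k_0\le i<j).
\]

\emph{Consecutive starting levels.} Fix $j<N$. Let $x_i$ and $y_i$ be the norms $\tn\cdot_i$ of the $\sigma$ part and the $b$ part of $Z_i^{j+1}-Z_i^j$. We claim that
\begin{equation}\label{ind}
x_i\le\ell_j^{0.01}\ell_i^{0.8},\qquad y_i\le\ell_j^{0.01}\ell_i^{0.46}\qquad(k_0\le i\le j).
\end{equation}
Since $T_j(0,W_{j+1})=(0,W_j)$, Lemmas \ref{step} and \ref{chain} give $x_j\le\ell_j^{0.93}$ and $y_j\le\ell_j^{0.48}+\ell_j^{0.93}$. This proves \eqref{ind} for $i=j$.

The difference at level $i+1$ is an equivariant function of $W_{j+1}$, of range at most $4\ell_{i+1}$. So it is isotropic with dependence range $12\ell_{i+1}$, and Lemma \ref{average} applies. We obtain
\begin{align*}
x_i&\le M_i^{0.6}x_{i+1}+\ell_i^{0.44}(x_{i+1}+y_{i+1}),\\
y_i&\le y_{i+1}+\ell_i^{-0.01}x_{i+1}+\ell_i^{0.44}(x_{i+1}+y_{i+1}).
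\end{align*}
The induction closes because $M_i^{-0.2}+2\ell_i^{0.1}\le1$ and $M_i^{-0.46}+\ell_i^{0.33}+2\ell_i^{0.44}\le1$.

\emph{The good event.} Let $\G_k$ be the event that
\[
\|Z_i^i\|_i\le\tfrac12\ell_i^{0.45}\quad(k\le i\le N),\qquad
\|Z_i^{j+1}-Z_i^j\|_i\le\ell_j^{0.005}\ell_i^{0.45}\quad(k\le i\le j<N).
\]
By Markov's inequality,
\[
\mathbb P(\G_k^c)\le2\sum_{i\ge k}\ell_i^{0.04}+2\sum_{j\ge i\ge k}\ell_j^{0.005}\ell_i^{0.01}\le\ell_k^{0.01}.
\]
On $\G_k$ we have $\|Z_i^j\|_i\le\ell_i^{0.45}$ for all $k\le i\le j$, so no truncation is active.

\emph{The corrector.} On $\G_k$ put $\Psi_i^j=\Psi_i(Z_{i+1}^j)$ and
\[
u_j^j=0,\qquad u_i^j(x,p)=\Psi_i^j+u_{i+1}^j(x,p+\Psi_i^j).
\]
Measure these in $\sup_{\O_i}\|\cdot\|_{C^\gamma}$. As $\gamma\le0.1$, Lemma \ref{step}(c) gives $\|\Psi_i^j\|\le\ell_i^{0.34}$ and $\|\Psi_i^{j+1}-\Psi_i^j\|\le\ell_j^{0.005}\ell_i^{0.34}$ for $i<j$. By Taylor's series in $p$, composition with $p+\Psi$ at most doubles the norm of $u$, and is Lipschitz in $\Psi$ with constant $C2^i\|u\|$. Downward induction gives
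\[
\|u_i^j\|\le2\ell_i^{0.34},\qquad\|u_i^{j+1}-u_i^j\|\le\ell_j^{0.005}\ell_i^{0.3}.
\]
The same series converge in the algebra $|\cdot|_{\ell_i}$, whose norm is equivalent to $|\cdot|_1$. So $\sup_{\O_0}|u_k^j|_1\le C_j$.

By Lemma \ref{step}(a), $X_k^j$ represents $W_j$. Choose $k_0$ with $2\ell_{k_0}^{0.34}\le\eta_0$. Since $\|\cdot\|_0\le C\ell_k^{-2}\|\cdot\|_k$, the pairs are $R_k$-bounded, and summing the differences over $j$ gives the Cauchy estimate. Finally $\|W_j\|_\infty\le C\ell_j^{-3}\|W_{j+1}\|_{L^1}\le C_j$ on $\G_k$. The last assertion of the theorem is in Lemma \ref{chain}.
\end{proof}

\section{Stability Analysis}\label{s:stab}

\subsection{Proof of Theorem \ref{stab}}
\begin{proof}
\emph{A chart.} By mollifying and projecting, choose a smooth $\bar n:\bar\Omega\to S^2$, depending only on $m_\ini$ and $R$, with $|\bar n-m_\ini|\le\eta_0$ and $|\nabla\bar n|\le C_R$. Let $\pi(v)=v/|v|$, and let $\Pi$ be the projection onto $\bar n^\perp$. Regard $\C^3$ as Euclidean $\R^6$ and define
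\[
D\psi=\Pi\,\mathrm{Re}\,\psi+\bar n\times\mathrm{Im}\,\psi,\qquad\text{so that}\quad D(i\psi)=\bar n\times D\psi .
\]
We look for $n=\pi(\bar n+D\psi)$ with $\psi$ small.

For small $\eta_0$, $U(x,\cdot)$ is $C^1$-close to the identity, hence a diffeomorphism of $S^2$. Let $n_\ini$ solve $n_\ini+u(x,n_\ini)=m_\ini$, and set $\psi_\ini=n_\ini/(n_\ini\cdot\bar n)-\bar n$. Then $\|\psi_\ini\|_\infty\le C\eta_0$ and $[\psi_\ini]_{C^\beta}\le C_R$. For two pairs,
\[
n_\ini-n_\ini'=-\Big(1+\int_0^1\partial_pu'\big(x,n'_\ini+s(n_\ini-n_\ini')\big)ds\Big)^{-1}(u-u')(x,n_\ini).
\]
So $\psi_\ini\in C^\beta$ is Lipschitz in $X$.

\emph{The equation in the chart.} For $\chi\in H^1\cap L^\infty(\Omega;\R^3)$, let $\mathcal I(\psi;\chi)$ be the left side of \eqref{transf} with $\varphi=\pi'(\bar n+D\psi)\Pi\chi$. Every admissible $\varphi$ has this form. Define
\[
\mathcal N(\psi;\chi)=\int_\Omega\Big((\alpha+i)\partial_t\psi\cdot D^T\chi+a\nabla\psi\cdot\nabla(D^T\chi)\Big)-\mathcal I(\psi;\chi).
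\]
The chain rule gives $\mathcal N(\psi;\chi)=\int(f+e)\cdot\chi+g\cdot\nabla\chi$, with
\[
e=c_0\partial_t\psi,\qquad g=c_1\nabla\psi+g_0,\qquad f=c_2[\nabla\psi,\nabla\psi]+g_1\nabla\psi+f_0+c_3F(t,m).
\]
The coefficients are functions of $(x,\psi)$, holomorphic in a fixed complex neighborhood of $0\in\R^6$. The leading terms cancel when $\psi$, $u$ and $b$ vanish. Hence on that neighborhood
\[
|c_0|+|c_1|\le C(\eta_0+|\psi|),\qquad|c_2|+|c_3|\le C,
\]
with $C$ independent of $R$. The remaining coefficients contain $\theta$, $V$ and $\nabla\bar n$. By \eqref{morrey},
\[
\big[\sup_\psi(|g_0|+|g_1|)\big]_\ell+\big\langle\sup_\psi|f_0|\big\rangle_\ell\le C_R\ell^\gamma,\qquad\mo F_\ell\le C\ell^{1/2}\|F\|_{L^2}.
\]
All coefficients are Lipschitz in $X$ in these norms. Suppose that
\begin{equation}\label{psi}
(\alpha+i)\partial_t\psi+A\psi=f+\nabla^*g+e,\qquad\psi(0)=\psi_\ini .
\end{equation}
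Test with $D^T\chi$. The right side is real and $\mathrm{Re}\,D^T\chi=\Pi\chi$, so it contributes $\mathcal N(\psi;\Pi\chi)=\mathcal N(\psi;\chi)$. Thus $\mathcal I(\psi;\chi)=0$, which is \eqref{transf}.

\emph{Contraction.} Use the norms $\mathcal X,\mathcal Y$ of Section \ref{s:par}. Expand the coefficients in powers of $\psi$ in the algebra $C^{3/4}(I_\tau;L^\infty)$, and use \eqref{morrey}. On a small ball $\|\psi\|_{\mathcal X}\le\eta$, the map $\psi\mapsto(f,g,e)\in\mathcal Y$ then has Lipschitz constant at most $C(\eta_0+\eta)+C_RT^{\beta/2}$. Its value at $0$ has norm at most $C_RT^{\beta/2}$.

Take $\eta$ to be a large multiple of $\eta_0$, then $\eta_0$ small, then $T=T_R$ small. By Lemma \ref{parabolic}, \eqref{psi} is solved by a contraction on that ball. The fixed point is Lipschitz in $X$, which gives (b).

The bound on $\|\psi\|_{\mathcal X}$ gives the Morrey bounds in (a). Summing over dyadic time intervals gives the H\"older bound in time. For the spatial H\"older bounds, use Morrey's lemma at distances below $\sqrt t$, and $\|\psi(t)-\psi_\ini\|_\infty\le C_Rt^{\beta/2}$ at larger distances.

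\emph{Proof of (c).} Differentiate the representation identity along $\pi(n+s\varphi)$ at $s=0$. This turns \eqref{transf} into \eqref{weak} with test function $\partial_pU(x,n)\varphi$. The matrix $\partial_pU(x,n)$ and its inverse lie in $H^1\cap L^\infty$, so every test function arises in this way. Hence $m$ is a solution, and $[\nabla m(t)]_{\sqrt t}\le Ct^{\beta/2}$. From here on constants may depend on $W$ and $u$.

For any solution, the test function $\alpha(\chi-(m\cdot\chi)m)+m\times\chi$ in \eqref{weak} gives
\[
\int(1+\alpha^2)\partial_tm\cdot\chi+(\alpha a\nabla m+a\nabla m\times m)\cdot\nabla\chi=\int\alpha(a\nabla m\cdot\nabla m)\,m\cdot\chi+r(m)\cdot\chi,
\]
where $r(m)$ is $F(t,m)-\nabla_pW(x,m)$ multiplied by a matrix polynomial in $m$. Let $m'$ be another solution. Subtract the equations and take $\chi=w=m'-m$. We have $(a\nabla w\times m')\cdot\nabla w=0$ and $m'\cdot w=-m\cdot w=|w|^2/2$. Therefore
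\[
\frac d{dt}\|w\|_2^2+c\|\nabla w\|_2^2\le C\|w\|_\infty^2\|\nabla w\|_2^2+C\int\big(1+|\nabla m|^2+|F(t,m)|\big)|w|^2 .
\]
The first term on the right is absorbed while $\|w\|_\infty$ is small. The weight in the second has norm $\mo\cdot_r\le Cr^{2\beta}$ for $r\le\sqrt t$. Apply \eqref{form} with $r=\min(\sqrt t,r_0)$ and $r_0$ small. This gives $\frac d{dt}\|w\|_2^2\le Ct^{\beta-1}\|w\|_2^2$. Since $w$ is continuous and $w(0)=0$, Gronwall's inequality and a continuity argument give $w=0$.
\end{proof}

\subsection{Bounded anisotropy}
The next lemma is a version of the compactness argument of \cite{ABMN}, for $H$-convergence.

\begin{lemma}\label{classical}
Assume items 1 and 2 of Assumption \ref{ass}, and let $V^\epsilon\rightharpoonup V$ weakly-$*$ in $L^\infty(\Omega;\mathcal P)$. Let $m^\epsilon$ be solutions for $(a^\epsilon,F^\epsilon,V^\epsilon)$ that are bounded in each $H^1((s,T)\times\Omega)$ and converge uniformly to $m$. Then $m$ is a solution for $(a^0,F^0,V)$.
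\end{lemma}
\begin{proof}
With $\varphi=m^\epsilon\times\chi$, the exchange term in \eqref{weak} is $\int(a^\epsilon\nabla m^\epsilon\times m^\epsilon)\cdot\nabla\chi$. The other terms pass to the limit, and every tangent field has the form $m\times\chi$. So it suffices to show that any weak limit $J$ of $J^\epsilon=a^\epsilon\nabla m^\epsilon$ equals $a^0\nabla m$.

The choice $\varphi=\chi-(m^\epsilon\cdot\chi)m^\epsilon$ shows that $\mathrm{div}\,J^\epsilon$ is bounded in $L^1((s,T)\times\Omega)$. Given $w\in C_c^\infty(\Omega)$, let $w^\epsilon\in H_0^1$ solve $\mathrm{div}(a^\epsilon\nabla w^\epsilon)=\mathrm{div}(a^0\nabla w)$. Then $a^\epsilon\nabla w^\epsilon\rightharpoonup a^0\nabla w$, and $w^\epsilon\to w$ locally uniformly by De Giorgi's theorem. Let $\phi\in C_c^\infty((0,T)\times\Omega)$. Integration by parts gives $\iint\phi J^\epsilon\cdot\nabla(w^\epsilon-w)\to0$. The equation for $w^\epsilon$, tested with $\phi m^\epsilon$, gives $\iint\phi J^\epsilon\cdot\nabla w^\epsilon\to\iint\phi\nabla m\cdot a^0\nabla w$. Hence $J=a^0\nabla m$.
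\end{proof}

\section{Regularity}\label{s:reg}

The constants in this section depend on $a$ only through $\Lambda$.

\subsection{Resolvent estimate}
For $r\le1$ and $w\in H^1(\Omega)$,
\begin{equation}\label{form}
\int_\Omega|V||w|^2\le C\mo V_r\int_\Omega\big(|\nabla w|^2+r^{-2}|w|^2\big).
\end{equation}
To see this, extend $w$ to $\R^3$ and extend $V$ by zero. Schur's test bounds the norm of $|V|^{1/2}(r^{-2}-\Delta)^{-1}|V|^{1/2}$ by $\sup_x\int|V(y)|\,|x-y|^{-1}e^{-|x-y|/r}dy\le C\mo V_r$. In particular $V$ defines a functional on $H^1$.

\begin{lemma}\label{resolvent}
Let $\ell\le1$, $|\lambda|\ge\ell^{-2}$ and $|\arg\lambda|\le\omega<\pi$. The solution of $(\lambda+A)w=f+\nabla^*g+e$ satisfies
\[
|w|_\ell+|\lambda|^{1/2}[w]_\ell\le C_\omega\mathsf N,\qquad\mathsf N=\mo f_\ell+[g]_\ell+|\lambda|^{-1/2}[e]_\ell .
\]
\end{lemma}
\begin{proof}
Put $d=|\lambda|^{-1/2}\le\ell$. By \eqref{morrey} and the Cauchy-Schwarz inequality, $\mathsf N_d=\mo{f+e}_d+[g]_d\le C(d/\ell)^\gamma\mathsf N$. Rescale so that $d=1$, which does not worsen the Lipschitz character of $\Omega$. Test the equation with $\bar we^{-c|x-x_0|}$, for small $c$. Sectoriality and \eqref{form} give $\|w\|_{H^1(\Omega_1(x_0))}\le C\mathsf N_d$. Thus $Aw=\tilde f+\nabla^*g$ with $\mo{\tilde f}_1\le C\mathsf N_d$.

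Near the boundary, a bi-Lipschitz flattening and an even reflection turn this into an interior equation with real measurable coefficients. On a ball of radius $r$, compare $w$ with the solution of the homogeneous equation that has the same boundary values. By \eqref{form} the difference has energy at most $C\mathsf N_d^2r^{1+2\gamma}$. De Giorgi's theorem \cite[Ch.~8]{GT} and Caccioppoli's inequality give $\gamma_0=\gamma_0(\Omega,\Lambda)>0$ such that
\[
\int_{B_{r'}}|\nabla w|^2\le C(r'/r)^{1+2\gamma_0}\int_{B_r}|\nabla w|^2+C\mathsf N_d^2r^{1+2\gamma}\qquad(r'\le r).
\]
Since $\gamma<\gamma_0$, iteration and Morrey's lemma yield $|w|_d\le C\mathsf N_d$. In the original variables, this bounds $\|w\|_\infty$ and both Morrey quotients for radii $r\le d$.

For $d\le r\le\ell$, test with $\bar w\phi$, where $\phi=e^{-c|x-x_0|/r}$. Then
\[
\int(|\nabla w|^2+|\lambda||w|^2)\phi\le C\int\big(|g|^2+|f||w|+|\lambda|^{-1}|e|^2\big)\phi\le Cr(r/\ell)^{2\gamma}\mathsf N^2,
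\]
which covers the remaining radii.
\end{proof}

\subsection{Parabolic estimate}\label{s:par}
For $0<\tau\le T\le1$ put $\ell=\sqrt\tau$ and $I_\tau=[\tau/4,\tau]$. A superscript $(s)$ on a spatial norm denotes its supremum over $I_\tau$, plus $\tau^s$ times the corresponding $C^s(I_\tau)$ seminorm. For continuous $\psi$ define
\begin{align*}
\|\psi\|_{\mathcal X}&=\|\psi\|_\infty+\sup_{\tau\le T}(T/\tau)^{\beta/2}\Big(\tau^{3/4}[\psi]_{C^{3/4}(I_\tau;L^\infty)}+[\nabla\psi]_\ell^{(3/4)}+\ell[\partial_t\psi]_\ell^{(1/4)}\Big),\\
\|(f,g,e)\|_{\mathcal Y}&=\sup_{\tau\le T}(T/\tau)^{\beta/2}\Big(\mo f_\ell^{(3/4)}+[g]_\ell^{(3/4)}+\ell[e]_\ell^{(1/4)}\Big).
\end{align*}

\begin{lemma}\label{parabolic}
The problem $(\alpha+i)\partial_t\psi+A\psi=f+\nabla^*g+e$, $\psi(0)=\psi_\ini$, has a solution in $C([0,T]\times\bar\Omega)$ that is linear in the data and satisfies
\[
\|\psi\|_{\mathcal X}\le C\big(\|\psi_\ini\|_\infty+T^{\beta/2}[\psi_\ini]_{C^\beta}+\|(f,g,e)\|_{\mathcal Y}\big),
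\]
with $C$ independent of $T$.
\end{lemma}
\begin{proof}
\emph{Initial data.} Write $\psi(t)=e^{-tA/(\alpha+i)}v$ as the Laplace inversion integral over a sectorial contour with $|z|\ge1/\tau$. Since $\alpha>0$, the contour can be chosen so that Lemma \ref{resolvent} applies to $\lambda=(\alpha+i)z$. Using $[v]_\ell\le C\ell\|v\|_\infty$, we get
\begin{equation}\label{semi}
\tau^j|\partial_t^j\psi(t)|_\ell\le C\|v\|_\infty,\qquad t\in I_\tau,\quad j=0,1,2.
\end{equation}
For Lipschitz $v$, the identity $\lambda(\lambda+A)^{-1}v=v-(\lambda+A)^{-1}\nabla^*(a\nabla v)$ gives the same bound for $\psi-v$, with $C\ell\|\nabla v\|_\infty$ on the right. Split $\psi_\ini$ into a part bounded by $C\ell^\beta[\psi_\ini]_{C^\beta}$ and a part with gradient at most $C\ell^{\beta-1}[\psi_\ini]_{C^\beta}$. This proves the estimate for the initial data, and continuity at $t=0$.

\emph{One dyadic source.} Suppose that the source is supported in $[\tau/4,2\tau]$, and that the bracket in $\mathcal Y$, taken over all times, is at most $1$. Rescale so that $\tau=1$, and put $\psi=e^t\tilde\psi$. After a Fourier transform in time, with frequency $\varsigma$, the equation for $\tilde\psi$ is the resolvent equation with $\lambda=(\alpha+i)(1+i\varsigma)$.

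Take a Littlewood-Paley decomposition in time. The H\"older conditions give $\mathsf N\le C2^{-3j/4}$, uniformly in $t$, for the piece of the source with $1+|\varsigma|\sim2^j$. By Cauchy's estimates, each derivative in $\varsigma$ improves the bound of Lemma \ref{resolvent} by a factor $C2^{-j}$. So the localized multiplier has an integrable operator-valued kernel, and
\[
\sup_t\Big(|\tilde\psi_j|_\ell+2^{-j/2}[\partial_t\tilde\psi_j]_\ell\Big)\le C2^{-3j/4}.
\]
Summing over $j$, we find that $\psi$ is $C^{3/4}$ in $|\cdot|_\ell$ and $\partial_t\psi$ is $C^{1/4}$ in $[\cdot]_\ell$, with bounded norms for $t\le16\tau$. The energy estimate for $\tilde\psi\in L^2(\R;H^1)$ shows that $\psi$ vanishes before the source starts. After time $2\tau$, $\psi$ is the free evolution of a bounded function, so \eqref{semi} bounds it on all later dyadic intervals.

\emph{Summation.} Extend a general source to be constant in time after $T$. Split it by a smooth partition of unity on $(0,T]$ adapted to $\tau'=2^{-l}T$. The piece at $\tau'$ has size at most $C(\tau'/T)^{\beta/2}\|(f,g,e)\|_{\mathcal Y}$, and it affects $I_\tau$ only if $\tau'\le4\tau$. The geometric sum over these $\tau'$ gives the estimate, and shows that this part of $\psi$ tends uniformly to $0$ as $t\to0$.
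\end{proof}

\end{document}
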